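# The Gabor duality principle from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Jakobsen and Luef, the duality principle for multi-window super Gabor systems. The proof covers every locally compact abelian group, every closed cocompact subgroup of phase space, arbitrary $L^2$ windows and infinitely many windows, and it gives the exact bounds. Both implications come from integrating the squared modulus of one pointwise identity. We also give short proofs of the companion results on Bessel systems and Heisenberg modules, one of which needs a correction.

## 1. The theorem and earlier proofs

Let $G$ be a locally compact abelian group. Put $H=L^2(G)$, with inner product linear in the first variable. Put $\Xi=G\times\widehat G$, with the product of a Haar measure and its Plancherel dual. The time-frequency shifts
$$\pi(x,\omega)u(t)=\omega(t)u(t-x)$$
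are unitary and strongly continuous. The product $\pi(z)\pi(w)$ is a unimodular multiple of $\pi(z+w)$, and
$$\pi(z)\pi(w)=\sigma(z,w)\,\pi(w)\pi(z),\qquad \sigma\big((x,\omega),(y,\eta)\big)=\omega(y)\overline{\eta(x)}.$$

Let $\Lambda\subset\Xi$ be a closed subgroup with a Haar measure. Its adjoint group is
$$\Gamma=\Lambda^\circ=\{\gamma\in\Xi:\sigma(\gamma,\lambda)=1\text{ for all }\lambda\in\Lambda\}.$$
Give $X=\Xi/\Lambda$ the quotient measure. Unless stated otherwise, $X$ is compact. Then $\Gamma$ is discrete and the total mass $s=s(\Lambda)$ of $X$ is finite.

Let $d\in\mathbb N$ and $n\in\mathbb N\cup\{\infty\}$. The index $k$ takes $d$ values and the index $j$ takes $n$ values. Write $H^d$ and $H^n$ for the Hilbert direct sums. Fix windows $g_{kj}\in H$ with $\sum_{k,j}\|g_{kj}\|^2<\infty$. For $f\in H^d$ and finitely supported $c=(c(\gamma,k))$, define $Q(f)\in[0,\infty]$ and $Dc\in H^n$ by
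$$Q(f)=\sum_j\int_\Lambda\Big|\sum_k\langle f_k,\pi(\lambda)g_{kj}\rangle\Big|^2d\lambda,\qquad (Dc)_j=\sum_{\gamma\in\Gamma}\sum_k c(\gamma,k)\,\pi(\gamma)g_{kj}.$$

**Theorem 1** (Jakobsen–Luef [JL, Theorem 4.22]). *For $0\le A\le B<\infty$ the following are equivalent.*

(i) $A\|f\|^2\le Q(f)\le B\|f\|^2$ *for all $f\in H^d$.*

(ii) $sA\|c\|_2^2\le\|Dc\|^2\le sB\|c\|_2^2$ *for all finitely supported $c$.*

For $A>0$, condition (i) says that the columns of $(g_{kj})$ generate a frame along $\Lambda$. Condition (ii) says that the rows generate a Riesz sequence along $\Lambda^\circ$. It extends by continuity to all $c\in\ell^2$, and after division by $s^2$ it is the inequality printed in [JL]. We use the numbering of the arXiv version of that paper.

### Earlier proofs

The scalar theorem for separable Euclidean lattices is due independently to Daubechies, Landau and Landau [DLL], Janssen [Jan], and Ron and Shen [RS]. It was foreshadowed by Rieffel [Ri]. Feichtinger and Kozek [FK] treated general lattices, and Jakobsen and Lemvig [JLe] treated closed subgroups. There are also operator-algebraic proofs for lattices [BDHLL] and for windows in the Heisenberg module [AJL].

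The two simplest proofs I know are the following.

* **Janssen's method**, which [JL] carries out in full generality. One direction uses test functions from Feichtinger's algebra and the fundamental identity of Gabor analysis, which rests on pointwise Poisson summation. The other direction is a separate computation, using the inverse square root of the frame operator and the Wexler–Raz relations.
* **The streamlined proof of Gröchenig and Koppensteiner** [GK, Theorem 4.1], for one window and a Euclidean lattice. It first establishes the fundamental identity and Bessel duality. It then passes through dual windows, the Wexler–Raz relations and biorthogonal systems. It does not track the bounds.

Both also use Moyal's identity, periodization and Fourier series.

### What is new

The proof below uses only these last three tools and Fatou's lemma. It needs no space of test functions, Poisson formula, fundamental identity, Wexler–Raz relations, frame operator or dual window.

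Applying Moyal's identity to $Dc$ and then periodizing is a known step. It appears in the proof of Bessel duality in [GK, Lemma 3.4], which follows [DLL] and bounds an auxiliary vector-valued function pointwise from above. Averaging over phase space is also part of Janssen's method. We add two observations.

1. The auxiliary function is, up to a unitary factor, a trigonometric polynomial. Its mean square is therefore known exactly, and the lower bound survives along with the upper one.
2. If several orthonormal test vectors are used at once, every vector-valued trigonometric polynomial arises. The same identity then proves the converse.

Splitting $L^2(\Xi)$ by means of orthonormal test vectors is familiar from computations of von Neumann dimension; see [Be].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 treats the companion results and is not needed for it.

## 2. Three textbook facts

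**Moyal's identity.** For $u,v,u',v'\in H$,
$$\int_\Xi\langle u,\pi(z)v\rangle\,\overline{\langle u',\pi(z)v'\rangle}\,dz=\langle u,u'\rangle\langle v',v\rangle.$$
This is Plancherel's theorem in $\omega$, followed by Fubini's theorem.

**Weil's formula** [RSt]. For $\Phi\in L^1(\Xi)$, writing $\dot z=z+\Lambda$,
$$\int_\Xi\Phi(z)\,dz=\int_X\int_\Lambda\Phi(z+\lambda)\,d\lambda\,d\dot z.$$

**Characters** [RSt]. The functions $\dot z\mapsto\sigma(\gamma,z)$, $\gamma\in\Gamma$, are exactly the characters of the compact group $X$. They are pairwise orthogonal and have squared norm $s$. Their finite linear combinations, the trigonometric polynomials, are uniformly dense in $C(X)$.

## 3. Proof of Theorem 1

The commutation relation gives, for $e,v\in H$,
$$\sigma(\gamma,z)\,\langle\pi(\gamma)^*e,\pi(z)v\rangle=\langle e,\pi(z)\pi(\gamma)v\rangle. \tag{1}$$
Since $\pi(z)\pi(\lambda)$ is a unimodular multiple of $\pi(z+\lambda)$, we also have
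$$Q(\pi(z)^*f)=\sum_j\int_\Lambda\Big|\sum_k\langle f_k,\pi(z+\lambda)g_{kj}\rangle\Big|^2d\lambda. \tag{2}$$
Here $\pi(z)^*$ acts on each component of $f$. The right side of (2) depends only on $\dot z$.

**Lemma 2.** *Let $e_1,\dots,e_N\in H$ be orthonormal and let $c_1,\dots,c_N$ be finitely supported. Define $F:X\to H^d$ by*
$$F_k(z)=\sum_\gamma\sigma(\gamma,z)\,\pi(\gamma)^*\sum_m\overline{c_m(\gamma,k)}\,e_m.$$
*Then*
$$\int_X\|F(z)\|^2\,d\dot z=s\sum_m\|c_m\|_2^2,\qquad \int_XQ\big(\pi(z)^*F(z)\big)\,d\dot z=\sum_m\|Dc_m\|^2. \tag{3}$$

*Proof.* The first equality follows from the orthogonality of the characters and of the $e_m$. For the second, (1) gives, for every $j$ and $z$,
$$\boxed{\ \sum_k\langle F_k(z),\pi(z)g_{kj}\rangle=\sum_m\langle e_m,\pi(z)(Dc_m)_j\rangle.\ } \tag{4}$$
All sums here are finite. Integrate the squared modulus of each side over $\Xi$, and sum over $j$. By Moyal's identity the right side gives $\sum_m\|Dc_m\|^2$. Since $F$ is $\Lambda$-periodic, Weil's formula and (2) show that the left side gives $\int_XQ(\pi(z)^*F(z))\,d\dot z$. ∎

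**(i) implies (ii).** Take $N=1$, any unit vector $e_1$, and $c_1=c$. Apply (i) to $\pi(z)^*F(z)$ and integrate over $X$. By (3), the result is (ii).

**(ii) implies (i).** Fix a unit vector $f\in H^d$ and put $q(z)=Q(\pi(z)^*f)$. Let $p=\sum_\gamma a_\gamma\sigma(\gamma,\cdot)$ be a nonzero trigonometric polynomial. Expand the finitely many nonzero vectors $a_\gamma\pi(\gamma)f_k$ in an orthonormal basis $e_1,\dots,e_N$ of their span:
$$a_\gamma\pi(\gamma)f_k=\sum_m\overline{c_m(\gamma,k)}\,e_m.$$
For these $c_m$ we have $F(z)=p(z)f$. Apply (ii) to each $c_m$ and add. By (3),
$$A\int_X|p|^2\le\int_X|p|^2q\le B\int_X|p|^2.$$
Taking $p=1$ shows that $q$ is integrable. By uniform approximation, $|p|^2$ may then be replaced by any continuous nonnegative function. Hence $A\le q\le B$ almost everywhere, and in particular on a dense set.

Since $z\mapsto\pi(z)^*f$ is continuous, there is a sequence $f^{(r)}=\pi(z_r)^*f\to f$ with $A\le Q(f^{(r)})\le B$. Fatou's lemma gives $Q(f)\le B$. This holds for every unit vector $f$, so $\sqrt Q$ is a bounded seminorm and is therefore continuous. Thus also $Q(f)=\lim_r Q(f^{(r)})\ge A$. ∎

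## 4. The companion results

We now prove the Bessel duality of [JL] and the results designated there as the main results on Heisenberg modules. We do not treat the separate existence theorem for non-rational Euclidean lattices [JL, Theorem 5.4].

### 4.1. Bessel duality for all closed subgroups

In this subsection $\Lambda$ is any closed subgroup, and $d=\infty$ is allowed. Give $\Gamma\cong\widehat X$ the Plancherel dual measure. The relation between the measured groups $\Lambda$ and $\Gamma$ is then symmetric [RSt, §5.5]. For $v\in H^n$ put
$$Q^\circ(v)=\sum_k\int_\Gamma\Big|\sum_j\langle v_j,\pi(\gamma)g_{kj}\rangle\Big|^2d\gamma.$$

**Proposition 3** ([JL, Proposition 4.21]). *We have $Q\le B\|\cdot\|^2$ on $H^d$ if and only if $Q^\circ\le B\|\cdot\|^2$ on $H^n$.*

*Proof.* Assume the first bound. Let $c$ be continuous and compactly supported in $(\gamma,k)$. Define $Dc$ and $F$ as before, with $N=1$ and with $\int_\Gamma d\gamma$ in place of $\sum_\gamma$. Plancherel's theorem, applied to each coordinate of $F$, gives $\int_X\|F\|^2=\|c\|_{L^2}^2$. Identity (4) still holds, so
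$$\|Dc\|^2=\int_XQ\big(\pi(z)^*F(z)\big)\,d\dot z\le B\|c\|_{L^2}^2.$$
Therefore $Q^\circ(v)=\sup_{\|c\|_{L^2}\le1}|\langle v,Dc\rangle|^2\le B\|v\|^2$. The converse follows by symmetry. ∎

### 4.2. The module form of duality

Feichtinger's algebra is
$$S_0=S_0(G)=\{u\in H:\langle u,\pi(\cdot)u\rangle\in L^1(\Xi)\}.$$
We use only the following standard properties [Fe, Jak], which are needed to define the module structure.

* $S_0$ is a Banach space, densely and continuously embedded in $H$. The shifts act on it isometrically and strongly continuously.
* For $u,v\in S_0$ and any closed subgroup $\Delta\subset\Xi$, the restriction of $\langle u,\pi(\cdot)v\rangle$ to $\Delta$ lies in $S_0(\Delta)\subset L^1(\Delta)\cap C_0(\Delta)$.

Let $X$ be compact again. The left and right module inner products of $u,v\in S_0$ are the bounded operators
$$L(u,v)=\int_\Lambda\langle u,\pi(\lambda)v\rangle\,\pi(\lambda)\,d\lambda,\qquad R(u,v)=\frac1s\sum_\gamma\langle v,\pi(\gamma)u\rangle\,\pi(\gamma).$$
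The next lemma is the associativity formula of Rieffel [Ri] and Janssen [Jan]. We include the usual Fourier series proof for completeness.

**Lemma 4.** *Every $u\in S_0$ satisfies the upper bounds of Theorem 1 (with $d=n=1$) for some $B$. For $u,v\in S_0$ and $f\in H$,*
$$S_{u,v}f:=\int_\Lambda\langle f,\pi(\lambda)u\rangle\,\pi(\lambda)v\,d\lambda=R(u,v)f,$$
*where the integral is weak. In particular, $L(f,u)v=R(u,v)f$ when $f\in S_0$.*

*Proof.* The absolute row sums of the Gram matrix of $(\pi(\gamma)u)_\gamma$ all equal $\sum_\gamma|\langle u,\pi(\gamma)u\rangle|<\infty$. The matrix is therefore bounded, and Theorem 1 with $A=0$ gives the bound along $\Lambda$. Hence $S_{u,v}$ is bounded.

For $f'\in H$, the function $\varphi(z)=\langle S_{u,v}\pi(z)^*f,\pi(z)^*f'\rangle$ is thus continuous, and it is $\Lambda$-periodic. By Weil's formula, (1) and Moyal's identity,
$$\int_X\sigma(\gamma,z)\varphi(z)\,d\dot z=\int_\Xi\langle\pi(\gamma)f,\pi(z)\pi(\gamma)u\rangle\,\overline{\langle f',\pi(z)v\rangle}\,dz=\langle\pi(\gamma)f,f'\rangle\langle v,\pi(\gamma)u\rangle.$$
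These Fourier coefficients are summable, so $\varphi(0)=\langle R(u,v)f,f'\rangle$. ∎

Let $d,n<\infty$ and $g,h\in S_0^{d\times n}$. Write $D_g$ and $D_h$ for the corresponding operators $D$, which are bounded on $\ell^2$ by Lemma 4. Let $V\subset H^n$ be the closure of the range of $D_g$. Let $P$ be the operator on $H^n$ with entries $P_{ij}=\sum_kL(g_{ki},h_{kj})$.

After repeated diagonal blocks are removed, the ten conditions of [JL, Theorem 3.14] fall into five groups.

| | Condition | Items in [JL] |
|---|---|---|
| (a) | $\sum_{k,j}S_{g_{kj},h_{lj}}f_k=f_l$ for all $l$ and all $f\in H^d$ (equivalently, $f\in S_0^d$). That is, $g,h$ generate dual frames. | (i), (ii), (v) |
| (b) | $\sum_jR(g_{kj},h_{lj})=\delta_{kl}I$ for all $k,l$. | (iii), (iv) |
| (c) | $D_h^*D_g=sI$. That is, the adjoint systems are biorthogonal Riesz sequences, with normalization $s$. | (vi) |
| (d) | $P$ is an idempotent with range $V$. | (vii), (viii) |
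| (e) | $s^{-1}D_gD_h^*f=f$ for all $f\in V$ (equivalently, $f\in V\cap S_0^n$). | (ix), (x) |

The equivalences in parentheses follow from boundedness and density. For (e), note that $V\cap S_0^n$ contains $D_gc$ for every finitely supported $c$. In (c), the equation forces both $D_g$ and $D_h$ to be bounded below, which is the Riesz property.

In [JL] all these conditions are asserted to be equivalent. However, $g=h=0$ satisfies (d) and (e) but not (a). For a nonzero example, take $G=\mathbb Z/2\mathbb Z$ with counting measure, $\Lambda=\{0\}\times\widehat G$ with total mass one, and $g=h=1_{\{0\}}$. Then $\Gamma=\Lambda$ and $P$ is the orthogonal projection onto $V=\mathbb Cg$, but the Gabor system spans only $V$. The missing condition is exactly the injectivity of $D_g$.

**Theorem 5.** *Conditions (a), (b) and (c) are equivalent, and are symmetric in $g$ and $h$. Conditions (d) and (e) are equivalent. The first three hold if and only if the last two hold and $D_g$ is injective.*

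*Proof.* Lemma 4 gives (a)⇔(b).

The coefficients of a series $\sum_\gamma b_\gamma\pi(\gamma)$ with $b\in\ell^1$ are unique. Indeed, conjugation by $\pi(z)$ turns it into the Fourier series $\sum_\gamma b_\gamma\sigma(\gamma,z)\pi(\gamma)$. So (b) says that
$$\sum_j\langle h_{lj},\pi(\gamma)g_{kj}\rangle=s\,\delta_{kl}\,\delta_{\gamma,0}.$$
This is (c), written entry by entry. Taking adjoints shows that (c) is symmetric in $g$ and $h$.

For $f\in S_0^n$, Lemma 4 gives
$$(Pf)_i=\sum_{k,j}R(h_{kj},f_j)\,g_{ki}=s^{-1}(D_gD_h^*f)_i.$$
By density $P=s^{-1}D_gD_h^*$, so the range of $P$ lies in $V$. Thus (d) and (e) both say that $P$ fixes $V$ pointwise, which means
$$D_g\,(D_h^*D_g-sI)=0.$$
Condition (c) implies this equation and the injectivity of $D_g$. Conversely, these two together imply (c). ∎

### 4.3. Finite generation

Let $\Lambda$ be any closed subgroup. Let $\mathcal A$ be the algebra of operators $\int_\Lambda a(\lambda)\pi(\lambda)\,d\lambda$ with $a\in S_0(\Lambda)$. If $\mathcal A$ has no unit, we adjoin one when forming free modules.

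**Theorem 6** ([JL, Theorems 3.9 and 3.11]). *The following are equivalent.*

(α) *$X$ is compact.*

(β) *Finitely many windows in $S_0$ generate a frame for $H$ along $\Lambda$.*

(γ) *$S_0$ is a finitely generated projective $\mathcal A$-module.*

The proof in [JL] uses Morita theory and a noncommutative Wiener lemma. For $G=\mathbb R^m$, that paper also gives a Neumann series argument based on refining $\Lambda$. We replace refinement by averaging, which works on every group.

*Proof.* **(α) implies (β) and (γ).** Take $u\in S_0$ with $\|u\|=1$, and put $b_\gamma=\langle u,\pi(\gamma)u\rangle$. By Lemma 4, the frame operator of the window $\pi(z)u$ is
$$\frac1s\sum_\gamma\overline{\sigma(\gamma,z)}\,b_\gamma\,\pi(\gamma).$$
The continuous map $\dot z\mapsto(\overline{\sigma(\gamma,z)}\,b_\gamma)_\gamma$ from $X$ to $\ell^1(\Gamma)$ has mean $\delta_0$. So some finite convex combination of its values, with weights $t_j$ at points $z_j$, lies within $1/2$ of $\delta_0$. The frame operator $S$ of the windows $g_j=\sqrt{st_j}\,\pi(z_j)u$ then satisfies $\|I-S\|\le1/2$, both on $H$ and on $S_0$. This proves (β).

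The binomial series for $W=S^{-1/2}$ converges in both operator norms. Its sum is self-adjoint on $H$ and commutes with $\pi(\Lambda)$. The windows $w_j=Wg_j\in S_0$ therefore have frame operator $WSW=I$, so
$$f=\sum_jL(f,w_j)\,w_j\qquad(f\in S_0).$$
The map $f\mapsto(L(f,w_j))_j$ is $\mathcal A$-linear, because $L(f,w)v=R(w,v)f$ and $R(w,v)$ commutes with $\mathcal A$. It has the $\mathcal A$-linear left inverse $(a_j)\mapsto\sum_ja_jw_j$. This proves (γ).

**(β) implies (α).** This is the argument of [JLe]. If $A>0$ is a lower frame bound and $\|u\|=1$, then Weil's formula and Moyal's identity give
$$\int_XA\,d\dot z\le\int_XQ(\pi(z)^*u)\,d\dot z=\sum_j\|g_j\|^2<\infty.$$
A locally compact group of finite Haar measure is compact.

**(γ) implies (α).** Let $h_1,\dots,h_n$ generate $S_0$. The map
$$(\nu_j)\mapsto\sum_j\int_\Lambda\pi(\lambda)h_j\,d\nu_j(\lambda)$$
from $n$-tuples of finite complex Radon measures to $S_0$ is bounded and onto. Fix $u\in S_0$ with $\|u\|=1$. By the open mapping theorem, each $\pi(z)u$ has a preimage with $\sum_j\|\nu_j\|\le C$, where $C$ is independent of $z$. Pairing with $\pi(z)u$ gives
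$$1\le C\max_j\sup_{\lambda\in\Lambda}|\langle h_j,\pi(z-\lambda)u\rangle|.$$
So every coset of $\Lambda$ meets the set $\{w:\max_j|\langle h_j,\pi(w)u\rangle|\ge1/(2C)\}$. This set is compact because the functions $\langle h_j,\pi(\cdot)u\rangle$ lie in $C_0(\Xi)$. Hence $X$ is compact. ∎
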